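\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Short proofs of two geometric properties of Riemann's non-differentiable function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex version of Riemann's non-differentiable function traces a plane curve that arises in the motion of polygonal vortex filaments. Eceizabarrena proved that this curve has Hausdorff dimension at most $4/3$ and has no tangent at any point. We give short, self-contained proofs of both theorems. The first proof uses only Parseval's identity and calculus, and shows in addition that one period of the curve has finite $4/3$-dimensional measure. The second rests on the fact that every point of the curve sees arbitrarily small right-angled corners under an angle bounded from below.
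\end{abstract}

\maketitle

\section{Introduction}

According to Weierstrass \cite{Weierstrass}, Riemann put forward the series
\[
R(x)=\sum_{n=1}^{\infty}\frac{\sin(n^2x)}{n^2},\qquad x\in\mathbb{R},
\]
as a continuous function without a derivative. By the work of Hardy \cite{Hardy} and Gerver \cite{Gerver,Gerver2}, it is in fact differentiable exactly at the points $\pi p/q$ with $p$ and $q$ odd. Its finer regularity was described by Duistermaat \cite{Duistermaat} and Jaffard \cite{Jaffard}. A geometric role for it was found by De la Hoz and Vega \cite{DeLaHozVega}. They observed numerically that when a regular polygon with many sides moves by the binormal flow, the rescaled path of a corner is close to the curve
\begin{equation}\label{Phi}
\phi(t)=\sum_{k\in\mathbb{Z}}\frac{e^{-4\pi^2ik^2t}-1}{-4\pi^2k^2},\qquad t\in\mathbb{R},
\end{equation}
where the term $k=0$ is read as $it$.

Eceizabarrena announced in \cite{Note}, and proved in \cite{EceDim,EceTan}, that $\phi(\mathbb{R})$ has Hausdorff dimension at most $4/3$ and has no tangents. For the dimension he used the asymptotics of $\phi$ at rationals together with continued fractions. Lind \cite{Lind} recently gave a proof without arithmetic. He estimates an $L^2$ modulus of continuity by Parseval's identity, applies an embedding theorem of Terekhin \cite{Terekhin} to get finite $p$-variation for $p>4/3$, and then applies the known bound for the dimension of a path of finite $p$-variation. For the tangents, the proof in \cite{EceTan} has separate arguments for two classes of rationals and for the irrationals. Two of these need the exact form of the oscillating second-order term in the asymptotics, and the irrationals are divided further by the speed of their continued fraction approximations.

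This note simplifies both proofs. In Section~\ref{S_Dim} we start from Parseval's identity, as Lind does, but we just cut the period into equal intervals and add up the diameters of their images. Neither $p$-variation nor an embedding theorem is needed, and the argument reaches the endpoint $4/3$. In Section~\ref{S_Tan} we rule out tangents at all points by one argument with three points of the curve. It needs only the leading term of the asymptotics and a bound for the error, both of which we prove.

It is convenient to work with
\[
f(z)=z+\frac{2}{i\pi}\sum_{n=1}^{\infty}\frac{e^{i\pi n^2z}}{n^2},\qquad \operatorname{Im}z\geq0 .
\]
This function is continuous, satisfies $f(z+2)=f(z)+2$, and for $\operatorname{Im}z>0$ has derivative $\theta(z)=\sum_{n\in\mathbb{Z}}e^{i\pi n^2z}$. Since
\[
\phi(t)=\frac1{12}-\frac{i}{4\pi}\,f(-4\pi t),
\]
the curves $\phi$ and $f|_{\mathbb{R}}$ differ by a similarity of the plane and a linear change of parameter. All our theorems are invariant under these changes, so we prove them for $f$. We write $a\lesssim b$ if $a\leq Cb$ with an absolute constant $C$, and $a\lesssim_\varepsilon b$ if $C$ may depend on $\varepsilon$.

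\section{Hausdorff dimension}\label{S_Dim}

The dimension bounds below are those of \cite[Theorem 2.1]{Note}. The finiteness of the measure is a slight strengthening.

\begin{thm}\label{ThmDim}
We have $\mathcal{H}^{4/3}\big(\phi([0,1/(2\pi)])\big)<\infty$ and
\[
1\leq\dim_{\mathcal{H}}\phi(\mathbb{R})\leq\frac43 .
\]
\end{thm}

For an integer $J\geq0$, let $\mathcal{I}_J$ be the family of the $2\cdot4^J$ closed intervals of length $4^{-J}$ that tile $[0,2]$. The theorem follows from one estimate.

\begin{lem}\label{LemOsc}
For every $J\geq0$ we have $\sum_{I\in\mathcal{I}_J}(\diam f(I))^2\lesssim2^{-J}$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{ThmDim}]
By H\"older's inequality and the lemma,
\[
\sum_{I\in\mathcal{I}_J}(\diam f(I))^{4/3}\lesssim(4^J)^{1/3}\,(2^{-J})^{2/3}=1 .
\]
The sets $f(I)$ cover $f([0,2])$ and their diameters tend to zero uniformly as $J\to\infty$, so $\mathcal{H}^{4/3}(f([0,2]))<\infty$. Countably many translates of this set cover $f(\mathbb{R})$, which gives the upper bound. For the lower bound, note that $f$ is continuous and $f(x)-x$ is bounded, so $f(\mathbb{R})$ projects onto the whole real axis.
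\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemOsc}]
Put $V(g)=\big(\sum_{I\in\mathcal{I}_J}(\diam g(I))^2\big)^{1/2}$. By Minkowski's inequality, $V$ is countably subadditive. Write $f=s+\sum_{j\geq J}f_j$, where $f_j$ collects the terms with $2^j\leq n<2^{j+1}$, and $s$ collects the linear term and those with $n<2^J$. Parseval's identity on $[0,2]$ gives
\begin{equation}\label{Parseval}
\|s'\|_2\lesssim2^{J/2},\qquad\|f_j\|_2\lesssim2^{-3j/2},\qquad\|f_j'\|_2\lesssim2^{j/2}.
\end{equation}
For a $C^1$ function $g$ on a compact interval $K$,
\begin{equation}\label{Calculus}
\diam g(K)\leq|K|^{1/2}\|g'\|_{L^2(K)},\qquad\min_K|g|\leq|K|^{-1/2}\|g\|_{L^2(K)}.
\end{equation}
The first inequality gives $V(s)\leq2^{-J}\|s'\|_2\lesssim2^{-J/2}$. If $j\geq J$, each point of $I\in\mathcal{I}_J$ lies in an interval $K\subset I$ of length $4^{-j}$. Adding the two inequalities on $K$, we get
\[
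\max_I|f_j|\leq2^{j}\|f_j\|_{L^2(I)}+2^{-j}\|f_j'\|_{L^2(I)}.
\]
Hence $V(f_j)\leq2\big(2^j\|f_j\|_2+2^{-j}\|f_j'\|_2\big)\lesssim2^{-j/2}$. Summing over $j\geq J$ gives $V(f)\lesssim2^{-J/2}$.
\end{proof}

Bounding a maximum by local norms of the function and its derivative is the device familiar from Gallagher's proof of the large sieve \cite{Gallagher}.

Fourth powers in place of squares give the multifractal refinement \cite[Theorem 2.3]{Note}. Let $\alpha(t)$ be the pointwise H\"older exponent of $\phi$ at $t$, that is, the supremum of those $\beta$ for which $\phi(t+h)=P(h)+O(|h|^\beta)$ as $h\to0$ with some polynomial $P$. Let $D_\beta=\{t:\alpha(t)=\beta\}$. The covering below is the usual one for upper bounds in multifractal analysis. Unlike the proof in \cite{EceDim}, it does not use Jaffard's formula for $\alpha(t)$.

\begin{thm}\label{ThmMulti}
For every $\alpha\in[1/2,3/4]$,
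\[
\dim_{\mathcal{H}}\phi(D_\alpha)\leq\dim_{\mathcal{H}}\bigcup_{\beta\leq\alpha}\phi(D_\beta)\leq\frac{4\alpha-2}{\alpha}.
\]
\end{thm}

\begin{proof}
Only the second inequality needs proof. Let $0<\varepsilon<1$. An integer $0\leq k\leq2N^2$ has $O_\varepsilon(N^\varepsilon)$ representations as a sum of two squares \cite[\S18.7]{HardyWright}. So if $g(x)=\sum_{0\leq n\leq N}b_ne^{i\pi n^2x}$, Parseval's identity for $g^2$ and the Cauchy--Schwarz inequality give $\|g\|_4\lesssim_\varepsilon N^\varepsilon\|g\|_2$. Thus \eqref{Parseval} holds in $L^4$ with an extra factor $2^{\varepsilon J}$ or $2^{\varepsilon j}$. Also, \eqref{Calculus} holds in $L^4$ with the factors $|K|^{3/4}$ and $|K|^{-1/4}$. If $V$ is now defined with fourth powers, the proof of Lemma~\ref{LemOsc} gives
\[
V(s)\leq2^{-3J/2}\|s'\|_4\lesssim_\varepsilon2^{-(1-\varepsilon)J},\qquad
V(f_j)\leq2\big(2^{j/2}\|f_j\|_4+2^{-3j/2}\|f_j'\|_4\big)\lesssim_\varepsilon2^{-(1-\varepsilon)j}.
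\]
Let $I^*$ be the interval with the same centre as $I$ and three times its length. Since $f(x+2)=f(x)+2$, we obtain
\begin{equation}\label{Fourth}
\sum_{I\in\mathcal{I}_J}(\diam f(I^*))^4\lesssim V(f)^4\lesssim_\varepsilon4^{-(2-2\varepsilon)J}.
\end{equation}

Fix $\gamma\in(\alpha,1)$, and call $I$ \emph{rough} if $\diam f(I^*)>|I|^\gamma$. If $x\in[0,2]$ lies in only finitely many rough intervals, then $|f(x+h)-f(x)|\leq(4|h|)^\gamma$ for small $h$. So every $x\in[0,2]$ at which $f$ has exponent at most $\alpha$ lies in rough intervals of arbitrarily high generation $J$. For $4-2/\gamma<d<4$, \eqref{Fourth} gives
\[
\sum_{I\in\mathcal{I}_J\text{ rough}}(\diam f(I^*))^d\lesssim_\varepsilon4^{-(2-2\varepsilon-\gamma(4-d))J},
\]
which is summable in $J$ when $\varepsilon$ is small. The image of these points $x$ therefore has $\mathcal{H}^d$-measure zero. Let $d\downarrow4-2/\gamma$, then $\gamma\downarrow\alpha$, and extend to $\mathbb{R}$ by periodicity.
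\end{proof}

\section{Tangents}\label{S_Tan}

We now prove \cite[Theorem 3.1]{Note} in a quantitative form.

\begin{thm}\label{ThmTan}
The curve $\phi(\mathbb{R})$ has no tangent at any point, in the sense of either Definition~\ref{DefGeom} or Definition~\ref{DefParam}. More precisely, for $\varphi=1/300$, every $t\in\mathbb{R}$ and every $\mathbb{V}\in\mathbb{S}^1$, the quotient in \eqref{Quotient} has upper limit at least $1/300$.
\end{thm}

The two definitions are those of \cite{Note,EceTan}. Let $\mathcal{H}^1_\infty(F)$ be the infimum of $\sum_i\diam U_i$ over all countable covers $\{U_i\}$ of $F$. Let $B(w,\rho)$ be the open disc, and $S(w,\mathbb{V},\varphi)$ the closed double cone with vertex $w$, direction $\mathbb{V}$ and opening angle $\varphi$.

\begin{defin}\label{DefGeom}
A direction $\mathbb{V}\in\mathbb{S}^1$ is tangent to the set $\phi(\mathbb{R})$ at $\phi(t)$ if, for all $\varphi>0$,
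\begin{equation}\label{Quotient}
\frac{\mathcal{H}^1_\infty\Big(\big(\phi(\mathbb{R})\cap B(\phi(t),\rho)\big)\setminus S(\phi(t),\mathbb{V},\varphi)\Big)}{\rho}\longrightarrow0\qquad\text{as }\rho\to0^+.
\end{equation}
\end{defin}

\begin{defin}\label{DefParam}
A direction $\mathbb{V}\in\mathbb{S}^1$ is tangent to the parametrised curve $\phi$ at $t$ if the non-zero chords $\phi(t+h)-\phi(t)$, normalised to length one, tend to $\mathbb{V}$ as $h\to0^+$ and to $\pm\mathbb{V}$ as $h\to0^-$.
\end{defin}

The sign is $+$ in \cite{Note} and $-$ in \cite{EceTan}, and we allow both. The proof has two ingredients. The first is classical: it goes back to Smith \cite{Smith} and Itatsu \cite{Itatsu}, and with an error uniform in $p/q$ to Duistermaat \cite{Duistermaat}. Powers of $z$ are taken with $0\leq\arg z\leq\pi$, so that $\sqrt{-h}=i\sqrt{h}$ for $h>0$.

\begin{lem}\label{LemExp}
For every irreducible fraction $r=p/q$ with $q\geq1$ there is $A_r\in\mathbb{C}$ such that
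\[
\big|f(r+h)-f(r)-A_r\sqrt{h}\,\big|\leq9\,q^{3/2}|h|^{3/2}\qquad\text{for all }h\in\mathbb{R}.
\]
If $pq$ is even then $|A_r|=2q^{-1/2}$, and if $pq$ is odd then $A_r=0$.
\end{lem}

When $pq$ is even the curve thus turns through a right angle at $f(r)$, as pointed out in \cite{Note}, and we call $r$ a \emph{corner}. The arms of the corner are nearly straight for a length comparable to $q^{-3/2}$. No line can be close to both arms, and every point of the curve is approached by corners whose distance from it is at most a constant times the length of their arms. This leads to the second ingredient.

\begin{prop}\label{PropCorner}
Let $x\in\mathbb{R}$ and let $L\subset\mathbb{C}$ be a line. There are real numbers $x_n\to x$ and positive numbers $\ell_n\to0$ such that
\[
|f(x_n)-f(x)|\leq35\,\ell_n\qquad\text{and}\qquad\dist(f(x_n),L)\geq\ell_n/4 .
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{ThmTan}]
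Apply the proposition to the line $L$ through $f(x)$ with direction $\mathbb{V}$, and put $w_n=f(x_n)$. The chord $w_n-f(x)$ is non-zero, and the sine of its angle with $L$ is at least $1/140$. This excludes Definition~\ref{DefParam}.

Next let $B_n=B(w_n,\ell_n/8)$ and $\rho_n=36\,\ell_n$. Every $z\in B_n$ satisfies $|z-f(x)|<\rho_n$ and $\dist(z,L)>\ell_n/8=\rho_n/288$. Hence
\[
B_n\subset B(f(x),\rho_n)\setminus S(f(x),\mathbb{V},1/300).
\]
The connected set $f(\mathbb{R})$ contains the centre of $B_n$ and the point $f(x)\notin B_n$. So the $1$-Lipschitz function $z\mapsto|z-w_n|$ maps $f(\mathbb{R})\cap B_n$ onto $[0,\ell_n/8)$. It follows that $\mathcal{H}^1_\infty(f(\mathbb{R})\cap B_n)\geq\ell_n/8>\rho_n/300$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropCorner}]
Let $r=p/q$ be a corner, let $0<h\leq(6q)^{-2}$, and put $\ell=2\sqrt{h/q}$. The vector $v=A_r\sqrt{h}$ has length $\ell$. Since $9q^{3/2}h^{3/2}=\frac92q^2h\,\ell\leq\ell/8$, Lemma~\ref{LemExp} gives
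\[
|f(r+h)-f(r)-v|\leq\ell/8,\qquad|f(r-h)-f(r)-iv|\leq\ell/8 .
\]
One of the orthogonal vectors $v$ and $iv$ has a component normal to $L$ of length at least $\ell/\sqrt2$. So one of the chords $f(r\pm h)-f(r)$ has a normal component of length at least $\ell/\sqrt2-\ell/8>\ell/2$. One endpoint of this chord is then at distance at least $\ell/4$ from $L$, and both endpoints are within $2\ell$ of $f(r)$.

It therefore suffices to find a sequence of such pairs $(r,h)$ with $r\to x$, $h\to0$ and
\begin{equation}\label{Near}
|f(r)-f(x)|\leq33\,\ell .
\end{equation}
If $x$ is itself a corner, take $r=x$ and let $h\to0$. Otherwise we take $h=(6q)^{-2}$, so that $33\,\ell=11q^{-3/2}$, and choose $r=p/q$ with $q\to\infty$ as follows.
\begin{itemize}
\item Suppose that $x$ is irrational. Two consecutive convergents $p/q$ and $p'/q'$ of its continued fraction satisfy $pq'-p'q=\pm1$, so at least one of them is a corner. Thus infinitely many corners satisfy $|x-r|<q^{-2}$. For these, Lemma~\ref{LemExp} at $r$ gives
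\[
|f(x)-f(r)|\leq2q^{-3/2}+9q^{-3/2}=11q^{-3/2}.
\]
\item Suppose that $x=a/b$ is irreducible, with $b\geq1$ and $ab$ odd. The equation $aq-bp=1$ has integer solutions with $q$ arbitrarily large. In each of them $p$ and $q$ are coprime and not both odd, so $r=p/q$ is a corner, and $|x-r|=1/(bq)$. Since $A_x=0$, Lemma~\ref{LemExp} at $x$ gives
\[
|f(r)-f(x)|\leq9\,b^{3/2}(bq)^{-3/2}=9q^{-3/2}.
\]
\end{itemize}
In both cases \eqref{Near} holds.
\end{proof}

It remains to prove the lemma. We follow the Poisson summation argument of Broucke and Vindas \cite{BrouckeVindas}, except that we need only the moduli of the Gauss sums.

\begin{proof}[Proof of Lemma~\ref{LemExp}]
The sequence $e^{i\pi pn^2/q}$ has period $2q$ in $n$, so
\[
e^{i\pi pn^2/q}=\sum_{m\bmod2q}c_m\,e^{i\pi mn/q},\qquad\text{where}\quad c_m=\frac1{2q}\sum_{n\bmod2q}e^{i\pi(pn^2-mn)/q}\quad(m\in\mathbb{Z}).
\]
Expanding the square, we find
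\[
|c_m|^2=\frac1{4q^2}\sum_{k\bmod2q}e^{i\pi(pk^2-mk)/q}\sum_{n\bmod2q}e^{2\pi ipkn/q}=\frac{1+(-1)^{pq-m}}{2q},
\]
because the inner sum vanishes unless $k\equiv0$ or $k\equiv q\pmod{2q}$. Thus $|c_m|\leq q^{-1/2}$ for all $m$, and $A_r=2e^{i\pi/4}c_0$ has the stated modulus.

For $\operatorname{Im}u>0$ and $\xi\in\mathbb{R}$, Poisson summation for the Gaussian reads
\[
\sum_{n\in\mathbb{Z}}e^{i\pi n^2u+2\pi in\xi}=e^{i\pi/4}u^{-1/2}\sum_{k\in\mathbb{Z}}e^{-i\pi(\xi+k)^2/u}.
\]
Take $\xi=m/(2q)$, multiply by $c_m$ and sum over $m\bmod2q$. This gives
\[
f'(r+u)=\theta(r+u)=e^{i\pi/4}u^{-1/2}\sum_{m\in\mathbb{Z}}c_m\,e^{-i\lambda_m/u},\qquad\lambda_m=\frac{\pi m^2}{4q^2}.
\]
Fix $z$ with $\operatorname{Im}z>0$ and integrate along the segment from $0$ to $z$. On this segment $|e^{-i\lambda_m/u}|\leq e^{-\lambda_m\operatorname{Im}z/|z|^2}\leq1$, so we may integrate term by term. The term $m=0$ contributes $A_r\sqrt z$. For $m\neq0$, an integration by parts gives
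\[
\left|\int_0^zu^{-1/2}e^{-i\lambda_m/u}\,du\right|=\frac1{\lambda_m}\left|z^{3/2}e^{-i\lambda_m/z}-\frac32\int_0^zu^{1/2}e^{-i\lambda_m/u}\,du\right|\leq\frac{2|z|^{3/2}}{\lambda_m}.
\]
Consequently
\[
\big|f(r+z)-f(r)-A_r\sqrt z\,\big|\leq q^{-1/2}\sum_{m\neq0}\frac{8q^2|z|^{3/2}}{\pi m^2}=\frac{8\pi}{3}\,q^{3/2}|z|^{3/2}.
\]
Since $8\pi/3<9$, the lemma follows by letting $z\to h$.
\end{proof}

Two steps above have close precedents. Duistermaat \cite[Proposition 5.2]{Duistermaat} used one arm of the corner at a convergent to bound the H\"older exponent at an irrational point from above. The comparison of the content of an arc with its diameter was used for tangents in \cite{Note,EceTan}. What shortens the proof is the use of both arms, and the observation that \eqref{Near} can be met at every point, including the centres of the spirals. The finer description of the limiting directions in \cite[Proposition 3.5]{Note} is then not needed, and we do not reprove it.

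\end{document}
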